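\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large\bf EXACT DECOHERENCE OF SEMICLASSICAL\\ BLACK HOLE STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{center}
{\bf Abstract}
\end{center}
\begin{quote}
I calculate how much coherence between two semiclassical black hole states survives the emission of Hawking radiation during a given interval of retarded time. For general collapse histories and any two--dimensional conformal matter of central charge $c$, the decoherence factor is $\exp(-cI/48)$, where $I$ is the Loewner energy of a curve determined by the two geometries. The proof needs neither a cutoff nor a replica continuation. The factor is evaluated at all times for the CGHS model and, without backscattering, for a collapsing spherical shell.
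\end{quote}
\end{titlepage}

A quantum theory of gravity that respects the superposition principle contains states in which a black hole has no definite mass, or is neither present nor absent. Before one can speak of a background spacetime, one must know how quickly the components of such a state lose the ability to interfere.

Demers and Kiefer \cite{DK,Ki} showed that Hawking radiation provides a mechanism. They compared Gaussian wave functionals of a free field in the CGHS model \cite{CGHS}, using a near--horizon approximation and a box. They found decoherence between a hole and no hole, but none between different masses. Overlaps of matter states for neighbouring masses had been considered in \cite{KLMO}, and a rate for a hole superposed at two positions was later found in \cite{AAZ}. Danielson {\em et al.} \cite{DKSW} used Uhlmann's fidelity to define the decoherence that has irrevocably occurred at a finite time, for a body held outside a horizon. I adopt this idea here. The fidelity on an interval has been expanded for short intervals in conformal field theory \cite{WZ}. The closest result to mine is a recent formula of Zhang and Zhang \cite{ZZ} for two {\em stationary thermal} states and arbitrary length. It is derived for integer replica index $p$, and the continuation to the fidelity, $p=1/2$, is left unproved.

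In the following I shall prove a formula for general time--dependent geometries. It yields the complete time dependence of decoherence in the CGHS model, including a finite effect for different masses, and the corresponding result for spherical collapse. It also establishes the continuation assumed in \cite{ZZ} for $p=1/2$. I work at order $G^0$ throughout, so that back reaction is neglected.

At this order a superposition of two solutions to the Wheeler--DeWitt equation reads
\begin{equation}
\Psi=\Psi_1+\Psi_2,\qquad \Psi_i\approx e^{\im G^{-1}S_0^{(i)}}\chi_i ,
\end{equation}
where $S_0^{(i)}$ defines a spacetime and $\chi_i$ solves the functional Schr\"odinger equation on it \cite{Ki}. The $\Psi_i$ are taken to be normalised. The matter is conformal, and its outgoing part starts in the vacuum of an inertial null coordinate $y$. Let $u$ be the retarded time of an asymptotic clock common to both branches. The radiation in branch $i$ is then determined by the ray--tracing function $y=p_i(u)$. I assume that $p_i$ is smooth with $p_i'>0$, and write
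\begin{equation}
\kappa_i=-p_i''/p_i'
\end{equation}
for the instantaneous surface gravity \cite{BLSV}. When times $u\to-\infty$ are included, I also assume $\kappa_i=O(u^{-2})$ there.

Two models will serve as examples. In the CGHS model a shock wave of mass $M$, normalised as in \cite{DK}, gives
\begin{equation}\label{pC}
p(u)=-\lambda^{-1}\ln\left(e^{-\lambda u}+M/\lambda\right).
\end{equation}
In spherically symmetric gravity a null shell gives
\begin{equation}\label{pV}
u=y-a\ln(-y/a-1)+u_*,\qquad a=4GM,
\end{equation}
where $u_*$ is a constant fixed by the clock. In the second model the matter is two--dimensional only if one keeps the $s$--wave and neglects backscattering.

What should be called the {\em decoherence factor}? An overlap $\langle\chi_2|\chi_1\rangle$ depends on how the interiors of two different spacetimes are identified. This ambiguity can be avoided. Let $\A(J)$ be the algebra of the radiation that reaches infinity during $J=(u_0,u_1)$. For $u_0=-\infty$ it is the norm closure of the union of the algebras of bounded subintervals. If this radiation is lost, the largest interference term available to any remaining observable is
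\begin{equation}\label{D}
D=\sup\left\{|\langle\Psi_2|B|\Psi_1\rangle|\;:\;B\in\A(J)',\ \|B\|\le1\right\}.
\end{equation}
Here $B$ may act on the geometry, the interior and all other radiation. By a theorem of Alberti \cite{Al}, $D$ depends only on the states $\omega_i$ which the $\Psi_i$ induce on $\A(J)$. It is their fidelity \cite{Uh}, and it obeys
\begin{equation}\label{inf}
D^2=\inf_{B}\,\omega_1(B)\,\omega_2(B^{-1}),
\end{equation}
where $B$ now runs over the positive invertible elements of $\A(J)$. It cannot decrease when both states are composed with a unital completely positive map \cite{AU}. Equations (\ref{D}) and (\ref{inf}) together show that it is multiplicative for product states.

To state the result, introduce
\begin{equation}\label{x}
x_i=\frac{p_i(u)-p_i(u_1)}{p_i(u)-p_i(u_0)},\qquad\mbox{or}\qquad
x_i=p_i(u)-p_i(u_1)\quad\mbox{if }u_0=-\infty .
\end{equation}
Each $x_i$ maps $J$ onto the negative axis. Being a M\"obius function of $p_i$, it defines the same vacuum. Glue the upper half $x_1$--plane $H_1$ to the lower half $x_2$--plane $H_2$ along their negative axes, identifying points with equal $u$. The resulting surface can be mapped conformally onto the plane cut along $[0,\infty)$, with the ends $u_1$ and $u_0$ of the seam going to $0$ and $\infty$. Write this map as $z=h_i(x_i)$, and let $\gamma$ be the image of the seam. The positive $x_1$-- and $x_2$--axes become the upper and lower lips of the cut.

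The main result is the following. {\em For any unitary conformal matter whose outgoing sector is a conformal net of central charge $c$,}
\begin{equation}\label{main}
\boxed{\;D=\exp\left(-\frac{c}{48}\,I\right),\qquad
I=\frac1\pi\sum_{i=1,2}\int_{H_i}\left|\frac{h_i''(x)}{h_i'(x)}\right|^2d^2x<\infty.\;}
\end{equation}
The number $I$ is the chordal Loewner energy of $\gamma$ in the cut plane \cite{Wa}. One scalar field has $c=1$.

Gluing along the {\em whole} real line is known as conformal welding, and its relation to overlaps of global states is familiar (see, for example, \cite{GK}). The new point is the restriction to $J$, with the optimisation (\ref{D}) over everything else. I shall use three known facts about welding.

(i) A circle homeomorphism $\Phi$ is the welding of a Jordan curve of finite Loewner energy if and only if it is absolutely continuous with $\ln\Phi'\in H^{1/2}$ \cite{Sh,Wa}. If the curve passes through $\infty$, its energy is the integral in (\ref{main}), taken for conformal maps from the half--planes onto its two sides that fix $\infty$ \cite{Wa}.

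(ii) The energy of a Jordan curve is at least the chordal energy of any subarc in the complement of the remaining arc. Equality holds if the remaining arc is $[0,\infty]$. Chordal energy is conformally invariant \cite{RW}.

(iii) For $\Phi$ as in (i), the map $\psi\mapsto\psi\circ\Phi$ is a bounded symplectic map of $H^{1/2}$ modulo constants. Its block $Y$ that mixes positive and negative frequencies is Hilbert--Schmidt, and the energy equals $12\ln\det(1+YY^*)$ \cite{TT,Wa}. This form is stated in \cite{FVW}.

The proof has three steps. The first is to find the right {\em continuation} of $\varphi=x_2\circ x_1^{-1}$ beyond $J$. Regard $[-\infty,0]$ as a closed arc of the circle. For finite $u_0$, $\varphi$ is a smooth diffeomorphism of this arc. For $u_0=-\infty$ one has $p_i=\mathrm{const}\cdot u+O(\ln|u|)$, and in the coordinate $\epsilon=-1/x$ the second derivative of $\varphi$ is $O(|\ln\epsilon|)$. In either case $\varphi$ extends to a circle diffeomorphism whose derivative is H\"older continuous with exponent greater than $1/2$. By (i), this extension welds a curve of finite energy.

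Remove from the sphere the image $\Gamma$ of the added arc. What remains is the glued surface, and the Riemann mapping theorem provides the $h_i$. By (ii), $\gamma$ has finite chordal energy, equal to the energy of the loop $\gamma\cup[0,\infty]$. The welding of this loop is
\begin{equation}
\Phi=h_2^{-1}\circ h_1 .
\end{equation}
It agrees with $\varphi$ on the negative axis, satisfies the condition in (i), and has energy $I$. By (ii) it has the least energy among all continuations. (Weldings prescribed at finitely many points were optimised in \cite{Wa2}.)

I note for later use what happens if $\varphi$ is smooth on the closed arc. The first extension, and hence its welded curve, can then be chosen smooth. With the ends of $\Gamma$ at $0$ and $\infty$, the square root opens $\Gamma$ into a smooth Jordan curve. The Kellogg--Warschawski theorem \cite{Po} then shows that $h_i(x)/x$ and $h_i'(x)$ have positive limits at $0$ and $\infty$.

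The second step is to prove (\ref{main}) for a {\em free scalar field} $f$. With $x=x_1$ ranging over the whole line, put $f[\psi]=\int\psi\,\partial_xf\,dx$, so that
\begin{equation}\label{ccr}
\big[f[\psi],f[\tilde\psi]\big]=\frac{\im}{2}\int\psi\,d\tilde\psi .
\end{equation}
Let $\Omega_1$ be the vacuum of $x$, and $\Omega_2$ that of $\Phi(x)$. They induce $\omega_1$ and $\omega_2$ on $\A(J)$, and may therefore replace the $\Psi_i$ in (\ref{D}). By (iii) and Shale's theorem \cite{Sha}, $\Omega_2$ is a squeezed state in the Fock space of $\Omega_1$, with
\begin{equation}\label{ov}
|\langle\Omega_2|\Omega_1\rangle|=\det(1+YY^*)^{-1/4}=e^{-I/48}.
\end{equation}
Thus $D\ge e^{-I/48}$. It remains to show that no operator outside $J$ does better.

Take a real $\alpha\in C_c^\infty(0,\infty)$ and put $\psi=\alpha\circ h_1$ on the positive axis, $\psi=0$ elsewhere. Since $h_1$ is analytic on the positive axis by reflection, every real test function supported there is of this form. The Cauchy integral
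\begin{equation}
C(z)=\frac1{2\pi\im}\int_0^\infty\frac{\alpha(t)\,dt}{t-z}
\end{equation}
is holomorphic in the cut plane and has finite Dirichlet integral. It jumps by $\alpha$ across the cut and is continuous across $\gamma$. On the whole real line one therefore has
\begin{equation}
\psi=\psi_++\psi_-,\qquad\psi_+=C\circ h_1,\qquad\psi_-=-C\circ h_2\circ\Phi .
\end{equation}
Now $\psi_+$ is holomorphic in $x$ in $H_1$, and $\psi_-$ is holomorphic in $\Phi(x)$ in $H_2$. Both lie in $H^{1/2}$. Hence $f[\psi_+]\Omega_1=0$ and $\langle\Omega_2|f[\psi_-]=0$.

Define $\tau(B)=\langle\Omega_2|B|\Omega_1\rangle/\langle\Omega_2|\Omega_1\rangle$. These two relations give
\[
\frac{d}{ds}\,\tau\big(e^{\im sf[\psi]}\big)
=\im\,\tau\big(f[\psi_+]e^{\im sf[\psi]}\big)
=-s\,\big[f[\psi_+],f[\psi]\big]\,\tau\big(e^{\im sf[\psi]}\big).
\]
Integrating, and changing to the variable $t=h_1(x)$ in (\ref{ccr}), one finds
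\begin{equation}\label{tau}
\tau\big(e^{\im f[\psi]}\big)=\exp\left(-\frac{\im}{4}\int_0^\infty C(t+\im0)\,\alpha'(t)\,dt\right)
=\langle\Omega_1|e^{\im f[\alpha]}|\Omega_1\rangle .
\end{equation}
The last equality holds because the middle expression does not involve $\gamma$. It may thus be evaluated for $h_1=h_2=\mathrm{id}$.

The substitution $\alpha\mapsto\psi$ preserves (\ref{ccr}). Equation (\ref{tau}) therefore shows that $\tau$ is a {\em positive} functional on the Weyl algebra of the positive axis. As $\tau$ is weakly continuous, it is positive on the von Neumann algebra so generated. By Haag duality \cite{GF} this algebra is $\A(J)'$. A positive functional attains its norm at the identity, so $|\tau(B)|\le\|B\|$ on $\A(J)'$. Together with (\ref{ov}) this proves $D=e^{-I/48}$.

The third step is the passage to {\em interacting matter}. Let $J$ first be bounded. The states $\omega_i$ are then represented by the vacuum and by its image under a smooth diffeomorphism. Both vectors lie in the subspace generated from the vacuum by the Virasoro subnet. Call its projector $e$.

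The vacuum modular group of $\A(J)$ consists of dilatations \cite{GF} and so preserves the Virasoro subalgebra. By Takesaki's theorem \cite{Ta} there is a conditional expectation $E$ onto this subalgebra with $E(B)e=eBe$. It follows that $\omega_i\circ E=\omega_i$. Monotonicity, applied to the inclusion and to $E$, shows that $D$ equals the fidelity on the Virasoro subalgebra. The Virasoro net is fixed by $c$ \cite{Ca}. For given $p_i$ and $J$, therefore, $-\ln D$ is a function $\delta(c)\in[0,\infty]$ of $c$ alone.

Tensor products show that $\delta$ is additive. The second step gives $\delta(1)=I/48$, and Virasoro nets exist for all $c\ge1$. For large integer $n$ write $nc=m+r$, with $m$ an integer and $1\le r<2$. Then
\[
n\,\delta(c)=m\,\delta(1)+\delta(r),\qquad0\le\delta(r)\le\delta(r)+\delta(3-r)=3\,\delta(1).
\]
Letting $n\to\infty$ gives $\delta(c)=c\,\delta(1)$. Finally, (\ref{inf}) shows that $D$ for a semi--infinite $J$ is the limit of $D$ for bounded subintervals. The relation $D(c)=D(1)^c$ survives this limit, and the proof of (\ref{main}) is complete.

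I shall now bring $I$ into a form suitable for calculation. Put $z=\zeta^2$, with $\zeta$ in the upper half--plane, and
\begin{equation}
L_i=\ln\frac{dx_i}{dz}=\sigma_i+\im\theta_i,\qquad
\nu=\ln\frac{x_1'(u)}{x_2'(u)},\qquad k_i=-\frac{x_i'(u)}{x_i(u)}>0,
\end{equation}
with $\theta_i=0$ on the lips of the cut. Then $\pi I$ is the Dirichlet integral of $\sigma$, and also of $\theta$, summed over the two sides of $\gamma$. On $\gamma$ one has $\sigma_1-\sigma_2=\nu$, while $\theta_1-\theta_2$ is a constant multiple of $2\pi$. This constant vanishes. Otherwise one would obtain a function of finite Dirichlet integral in the $\zeta$ half--plane whose boundary values jump at $\zeta=0$, which is impossible.

So $\theta$ is continuous across $\gamma$ and vanishes on the boundary. Consequently
\[
\int\nabla g\cdot\nabla\sigma\,d^2z=\int dg\wedge d\theta=0
\]
for every $g$ of finite Dirichlet integral that has no jump across $\gamma$ (compare \cite{Wa}).

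Choose functions $g_i(u)$ with
\[
g_1-g_2=\nu,\qquad g_1'=\frac{k_1\nu'}{k_1+k_2},\qquad g_2'=-\frac{k_2\nu'}{k_1+k_2},
\]
and extend $g_i$ to $H_i$ so that it is constant on the semicircles $|x|=-x_i(u)$. Their total Dirichlet integral is $\pi\int_J\nu'^2(k_1+k_2)^{-1}du$, which is finite under the assumptions on $p_i$. Since $\sigma-g$ has no jump, $\pi I=\sum_i\int\nabla g_i\cdot\nabla\sigma_i$. Integration over the semicircles and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{up}
I=-\frac1\pi\int_J\theta\,d\nu,\qquad\qquad I\le\int_J\frac{\nu'^2}{k_1+k_2}\,du .
\end{equation}

For a lower bound take any $\vartheta\in C_c^\infty(J)$, and consider the function $\eta=\vartheta(u)|\arg x|$ on the same semicircles. Green's formula gives $\int\nabla\eta\cdot\nabla\theta=-\pi\int_J\vartheta\,d\nu$. Expanding $\int|\nabla(\theta-\eta)|^2\ge0$ then yields
\begin{equation}\label{low}
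I\ge\int_J\left[-2\nu'\vartheta-(k_1+k_2)\vartheta^2-\frac{\pi^2}{3}\left(\frac1{k_1}+\frac1{k_2}\right)\vartheta'^2\right]du .
\end{equation}

Consider now the {\em CGHS model} (\ref{pC}), with masses $M_1,M_2\ge0$ and $J=(-\infty,u_1)$. Put $X=e^{-\lambda u}-e^{-\lambda u_1}$ and $\Delta_i=M_i/\lambda+e^{-\lambda u_1}$. After rescaling $x_i$ by $\lambda$,
\begin{equation}\label{X}
X=\Delta_i\left(e^{-x_i}-1\right),\qquad d\nu=dx_1-dx_2 .
\end{equation}
The map $\varphi$ is smooth on the closed arc. Equation (\ref{X}) defines $X$ as a holomorphic function on the glued surface. It is real for real $\zeta$, and hence entire in $\zeta$. Since $x_i=O(\zeta^2)$, its order is at most two. The only zero of $dX/d\zeta$ is a simple one at $\zeta=0$, and $X$ is bounded on the real axis. After a rescaling of $\zeta$, Hadamard's factorisation theorem leaves only
\begin{equation}
\frac{dX}{d\zeta}=-2K\zeta\,e^{-Q(\zeta)},\qquad Q=\zeta^2-2b\zeta,
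\end{equation}
with real $b$ and $K>0$. As $\zeta\to+\infty$ and $\zeta\to-\infty$, $X$ tends to $-\Delta_1$ and $-\Delta_2$, respectively. Thus $\Delta_1=KN(b)$ and $\Delta_2=KN(-b)$, where
\begin{equation}
N(b)=\int_0^\infty2s\,e^{-s^2+2bs}ds=1+\sqrt\pi\,b\,e^{b^2}(1+\operatorname{erf}b).
\end{equation}

From (\ref{X}) one also finds $dx_i=dQ+dL_i$ and
\[
e^{-L_i}=1+2b\,e^{Q(\zeta)}\int_\zeta^{\pm\infty}e^{-Q(s)}ds=\frac{\zeta}{\zeta-b}+O(\zeta^{-3}),
\]
with the upper sign for $i=1$. The expansion holds uniformly on the respective side of the seam, which is asymptotically a quadrant. On both sides, therefore, $L=-b/\zeta-b^2/2\zeta^2+O(\zeta^{-3})$.

By (\ref{up}), $\pi I=-\operatorname{Im}\int_\gamma(L_1dx_1-L_2dx_2)$. Deform the two contours to the positive and negative real $\zeta$--axis, where the integrands are real. What remains is a large semicircle from $R$ to $-R$:
\[
\pi I=\lim_{R\to\infty}\operatorname{Im}\int L\,dQ
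=\lim_{R\to\infty}\operatorname{Im}\int\left(-2b+\frac{b^2}{\zeta}\right)d\zeta=\pi b^2 .
\]
The decoherence factor at all times is thus
\begin{equation}\label{cghs}
\boxed{\;D=e^{-cb^2/48},\qquad\frac{N(b)}{N(-b)}=\frac{\lambda+M_1e^{\lambda u_1}}{\lambda+M_2e^{\lambda u_1}}.\;}
\end{equation}
The ratio $N(b)/N(-b)$ increases from $0$ to $\infty$, so $b$ is unique. It behaves as $1+2\sqrt\pi\,b$ for small $b$ and as $4\sqrt\pi\,b^3e^{b^2}$ for large $b$.

For a hole superposed with no hole ($M_2=0$) one obtains at late times
\begin{equation}
D\simeq\left[4\sqrt\pi\,\frac{\lambda}{M_1}\,(\lambda u_1)^{3/2}e^{-\lambda u_1}\right]^{c/48}.
\end{equation}
For two different positive masses, $D$ instead tends to a limit strictly between $0$ and $1$, given by $N(b)/N(-b)=M_1/M_2$. For nearby masses,
\begin{equation}
-\ln D\big|_{u_1=\infty}\simeq\frac{c}{192\pi}\ln^2\frac{M_1}{M_2}.
\end{equation}
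The two holes have the same temperature, but they begin to radiate at times that differ by $\lambda^{-1}\ln(M_1/M_2)$. This transient is discarded in the near--horizon approximation of \cite{DK}.

In the remaining examples $du/dx_i$ is a rational function $R_i(x_i)$ with its zeros and poles on the positive axis, and $L_i$ has a limit at infinity. Equation (\ref{up}) then reads $\pi I=\operatorname{Im}\int_\gamma(L_1\,d\ln R_1-L_2\,d\ln R_2)$. When the contours are moved to the positive axes, only half residues contribute to the imaginary part. Hence
\begin{equation}\label{res}
I=\sum_{i}\sum_P n_P\,L_i(P),
\end{equation}
where $n_P$ is the residue of $d\ln R_i$ at $P$, and $P=\infty$ is included.

I now turn to {\em spherical collapse} (\ref{pV}), again with $J=(-\infty,u_1)$. Here $R_i=y/(y+a_i)$. In the variable $w=u-u_1$, the glued surface is the plane with three horizontal slits running to the right. They start at $0$, at $u_{*1}-u_1+\im\pi a_1$ and at $u_{*2}-u_1-\im\pi a_2$. The Schwarz--Christoffel map onto this domain is
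\begin{equation}
w(\zeta)=\zeta^2-\sum_{i=1,2}a_i\,\ell(\zeta/s_i),\qquad\ell(t)=t+\ln(1-t),
\end{equation}
with $s_1>0>s_2$. Let $t_1>s_1$ and $t_2<s_2$ be the two nonzero roots of $dw/d\zeta$. The $s_i$ are fixed by $\operatorname{Re}w(t_i)=u_{*i}-u_1$.

The points $\zeta=t_i$ and $\zeta=s_i$ correspond to $y=0$ and $y=-a_i$, with residues $+1$ and $-1$. Comparison with (\ref{pV}) near these points gives, with $j\ne i$,
\[
\left(\frac{dy}{d\zeta}\right)^2_{t_i}=a_iw''(t_i),\qquad
a_i\ln\left(\frac{s_i}{a_i}\frac{dy}{d\zeta}\right)_{s_i}=u_{*i}-u_1-s_i^2+a_j\ell(s_i/s_j).
\]
Since $dx_i/dz=(2\zeta)^{-1}dy/d\zeta$, equation (\ref{res}) becomes
\begin{equation}
I=\sum_{i=1,2}\left[\frac12\ln\frac{s_i^4\,w''(t_i)}{a_it_i^2}
+\frac{u_1-u_{*i}+s_i^2-a_j\ell(s_i/s_j)}{a_i}\right].
\end{equation}
If the second branch contains no hole, one sets $a_2=0$ and omits the term $i=2$. With $2s_1^2=a_1e^{-\xi}$ one has $t_1=s_1(1+e^\xi)$ and $w''(t_1)=4s_1t_1/a_1$. The result is elementary:
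\begin{equation}\label{schw}
\boxed{\;D=\left[(1+e^\xi)\exp(-e^\xi)\right]^{c/96},\qquad\xi+\sinh\xi=\frac{u_1-u_*}{4GM}.\;}
\end{equation}

Two {\em stationary} holes, $p_i=-e^{-u/a_i}$, provide a check and settle the case $p=1/2$ of \cite{ZZ}. For a bounded $J$, put $q_i=e^{-|J|/a_i}$. Then $w=-a_i\ln[(1-x_i/q_i)/(1-x_i)]$, and the residues in (\ref{res}) are $-1,-1,2$ at $x_i=q_i,1,\infty$. The glued surface is the strip $-\pi a_2<\operatorname{Im}w<\pi a_1$, slit along the real half--lines $w\ge0$ and $w\le-|J|$. It is uniformised by
\[
w=-\sum_ia_i\ln\frac{1-\zeta/s_i}{1-\zeta s_i},\qquad s_1=e^{-\eta_1},\quad s_2=-e^{-\eta_2},
\]
where $a_1\sinh\eta_1=a_2\sinh\eta_2$ and $|J|=2(a_1\eta_1+a_2\eta_2)$. Put $\Lambda=\cosh\frac{\eta_1+\eta_2}{2}/\cosh\frac{\eta_1-\eta_2}{2}$. Comparing the two expressions for $w$ at the three points gives
\[
h_i'(q_i)h_i'(1)=\frac{16\sinh^2\eta_i}{(1-q_i)^2}\,\Lambda^{2a_j/a_i},\qquad
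h_i'(\infty)=\frac{2\sinh\eta_i\,(\cosh\eta_1+\cosh\eta_2)}{1-q_i}.
\]
Therefore
\begin{equation}
I=2\left(\frac{a_1}{a_2}+\frac{a_2}{a_1}\right)\ln\Lambda-4\ln\frac{\cosh\eta_1+\cosh\eta_2}{2}.
\end{equation}
This is four times the function $\mathcal A$ in Eq.~(4.14) of \cite{ZZ}. Their continued expression $-\ln D=c\mathcal A/6$ for two chiralities thus agrees with (\ref{main}), and is proved by it.

The {\em late--time rate} can be found without solving the gluing problem. Let $J=(-\infty,u_1)$ and suppose that $\kappa_i(u)\to2\pi T_i$ as $u\to\infty$. Assume $T_1>0$, and either $T_2>0$ or $p_2(u)=u$. Then $\nu'=\kappa_2-\kappa_1$ and
\[
\frac1{k_i(u)}=\int_u^{u_1}dv\,\exp\left(-\int_u^v\kappa_i\right).
\]
Thus $k_i(tu_1)\to2\pi T_i$ as $u_1\to\infty$, uniformly for $t$ in compact subsets of $(0,1)$.

Choose $\bar u$ such that $\kappa_1\ge\pi T_1$ for $u\ge\bar u$. The region $u<\bar u$ contributes a bounded amount to the upper bound (\ref{up}), since $1/k_1\le[p_1(\infty)-p_1(u)]/p_1'(u)=O(1+|u|)$ there. For $u\ge\bar u$ one has $k_1\ge\pi T_1$, and dominated convergence applies. This gives
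\[
\limsup\frac{I}{u_1}\le2\pi\frac{(T_1-T_2)^2}{T_1+T_2}.
\]
In (\ref{low}) take $\vartheta=\vartheta_0(u/u_1)$ with $\vartheta_0\in C_c^\infty(0,1)$. For large $u_1$ one has $1/k_i\le u_1$ on its support, so the last term stays bounded. Letting $u_1\to\infty$, and then $\vartheta_0\to(T_1-T_2)/(T_1+T_2)$ in $L^2$, gives the same value as a lower bound. Hence
\begin{equation}\label{rate}
\lim_{u_1\to\infty}\frac{-\ln D}{u_1}=\frac{\pi c}{24}\,\frac{(T_1-T_2)^2}{T_1+T_2}.
\end{equation}
This is the value for Gibbs states \cite{ZZ}, now shown to be independent of how the holes were formed. For two Schwarzschild holes it equals $c(M_1-M_2)^2/[192\,GM_1M_2(M_1+M_2)]$.

Equation (\ref{rate}) also makes contact with black hole {\em entropy}. A hole at temperature $T$ emits the energy flux $\pi cT^2/12$. By the first law its Bekenstein--Hawking entropy would then decrease at the rate $\pi cT/12$. This is exactly the rate at which $D^2$ decays when the hole is superposed with no hole.

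The results above concern prescribed backgrounds, and they apply to an evaporating hole only while its mass has changed little. Superpositions with a white hole, also treated in \cite{DK}, are not covered. A complete treatment in $3+1$ dimensions would require greybody factors and higher partial waves, for which the radiation is no longer described by a single ray--tracing function. These extensions remain open.

\end{document}
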